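\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{stmt}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\G}{G}
\def \WW {\mathcal{W}}
\def \AW {\widehat{\mathcal{W}}}
\def \HH {\mathcal{H}}
\def \NN {\mathbb{N}}
\def \ZZ {\mathbb{Z}}
\def \RR {\mathbb{R}}
\def \kk {\mathbb{K}}

\begin{document}

\subjclass[2020]{20G05, 20C08, 13A50, 14L24}
\title{On tensor invariants and positivity in Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simply connected simple algebraic group~$G$, Anisimov found all~$n$ such that the $n$-th tensor power of each nonzero $G$-module has a nonzero invariant. His argument quotes the PRV-theorem of Kumar and Mathieu. We derive his result, and the PRV-theorem along the way, from Weyl's character formula and one elementary inequality in the affine Hecke algebra. We also shorten the proof of his lower bound for the number of factors in a stable diagonal action.
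\end{abstract}

\maketitle

\section{Introduction}

A reductive group acts \emph{stably} on an affine variety if all points of some dense open subset have closed orbits. Arzhantsev~\cite{Arzhantsev} showed that an effective action of a semisimple group on~$X$ becomes stable on a sufficiently high power~$X^k$. The number of factors needed is related to tensor invariants. For instance, the determinant is both the first $\SL_n$-invariant in the tensor powers of~$\kk^n$ and the function that cuts out the generic orbits in~$(\kk^n)^n$. Anisimov~\cite{Anisimov} determined which tensor powers have invariants for all modules of a given simple group. The purpose of this article is to give an elementary and self-contained proof of his theorem.

We now state the results. Throughout, $G$ is a connected simply connected simple group over an algebraically closed field~$\kk$ of characteristic zero. Its Weyl group is~$\WW$, its weight lattice is~$P$, and $P^+$ is the set of dominant weights. For any $\lambda\in P$ we write~$V(\lambda)$ for the irreducible module whose highest weight lies in~$\WW\lambda$, and~$\chi_\lambda$ for its character. We put $\NN=\{1,2,\dots\}$.

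\begin{definition}[\cite{Anisimov}]
The semigroup~$M(G)$ consists of those $n\in\NN$ for which $(V^{\otimes n})^G\neq 0$ whenever $V$ is a nonzero rational $G$-module. Its least element is~$m(G)$.
\end{definition}

\begin{thm}[{\cite[Theorem 1]{Anisimov}}]\label{main}
A number~$n$ belongs to~$M(G)$ if and only if $n\geq2$ and $c^n=1$ for all~$c$ in the centre of~$G$. Explicitly:
\begin{center}
\begin{tabular}{|l|c|}
\hline
$G$ & $M(G)$\\
\hline
$\SL_r$ & $r\NN$\\
$\Spin_{2r+1},\ \Sp_{2r},\ \Spin_{4r+4},\ \E_7$ & $2\NN$\\
$\Spin_{4r+2}$ & $4\NN$\\
$\E_6$ & $3\NN$\\
$\G_2,\ \F_4,\ \E_8$ & $\{n\in\NN \mid n\geq2\}$\\
\hline
\end{tabular}
\end{center}
\end{thm}

Two further results of~\cite{Anisimov} will be obtained at little extra cost.

\begin{definition}[\cite{Anisimov}]
Elements $w_1,\dots,w_n\in\WW$ form a \emph{balanced collection} if their sum acts on~$P$ as zero. The \emph{metastability index}~$s_m(G)$ is the least~$k\in\NN$ such that $G$ acts stably on~$X^k$ whenever it acts effectively on an affine variety~$X$.
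\end{definition}

\begin{thm}[{\cite[Theorem 2]{Anisimov}}]\label{balanced}
The lengths of balanced collections are exactly the elements of~$M(G)$.
\end{thm}

\begin{thm}[{\cite[Theorem 3]{Anisimov}}]\label{stability}
We have $m(G)\leq s_m(G)$.
\end{thm}

The difficulty of Theorem~\ref{main} lies in producing invariants. In~\cite{Anisimov}, following a suggestion of Timashev, they are obtained from balanced collections by quoting the PRV-theorem:
\begin{equation}\label{prv}
V(\lambda+\mu)\subseteq V(\lambda)\otimes V(\mu)\qquad\text{for all }\lambda,\mu\in P.
\end{equation}
Kumar~\cite{Kumar} and Mathieu~\cite{Mathieu} proved~\eqref{prv} using cohomology of line bundles on Schubert varieties. There are short deductions of it from other substantial theories. Littelmann~\cite{Littelmann} uses the path model and its Littlewood--Richardson rule. Kiers~\cite{Kiers} uses the geometric Satake correspondence, and a related dimension estimate is due to Richarz~\cite{Richarz}. A proof by intersection homology, which we have not seen, has also been attributed to Lusztig.

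We keep the reduction to balanced collections, but prove~\eqref{prv} without any of these theories. The affine Hecke algebra with a real parameter~$v>1$ contains standard elements $a_\lambda$, $\lambda\in P$, which tend to the characters~$\chi_\lambda$ as $v\to\infty$. Since the defining relations of the algebra have nonnegative coefficients, the pigeonhole principle gives
\begin{equation*}
a_\lambda a_\mu\ \geq\ \frac{1}{|\WW|}\,a_{\lambda+\mu}
\end{equation*}
coefficientwise. The constant does not depend on~$v$, so the inequality survives in the limit and yields~\eqref{prv}. Apart from basic facts on root systems, alcoves and highest weights, we use only the existence of the Hecke algebra and Weyl's character formula. The computation of exponents of Coxeter elements in~\cite{Anisimov} is not needed, nor are the tableaux used there for Theorem~\ref{stability}.

The new step is the inequality above. That tensor product multiplicities are the leading coefficients of Hecke structure constants is a theorem of Kapovich, Leeb and Millson~\cite{KLM}; see also~\cite[Theorem~1.1]{Haines03}. The closest earlier argument is that of Haines~\cite[Section~6]{Haines06}. He observed that $a_{\lambda+\mu}$ occurs in~$a_\lambda a_\mu$ with a nonzero coefficient, and deduced~\eqref{prv} when the highest weights are sums of minuscule weights. In general one has to show that this coefficient does not tend to zero. Our bound does so, and takes the place of the orbit dimension count in~\cite{Kiers}. Lemmas~\ref{bernstein} and~\ref{limit} below are classical; we prove them to keep the whole argument in view.

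\section{Calculation of the semigroups $M(G)$}

\subsection{Auxiliary facts about the affine Hecke algebra}

The group $\AW=P\rtimes\WW$ acts on~$P\otimes\RR$, with $\lambda\in P$ acting as the translation~$t_\lambda$. It permutes the \emph{walls} $\langle\,\cdot\,,\alpha^\vee\rangle=k$, where $\alpha$ is a root and $k\in\ZZ$. Let $A$ be the alcove on which $0<\langle\,\cdot\,,\alpha^\vee\rangle<1$ for all $\alpha>0$, and let $S$ be the set of reflections in its faces. The length~$\ell(x)$ of $x\in\AW$ is the number of walls separating~$A$ from~$xA$. Thus
\begin{equation*}
\ell(t_\lambda)=\sum_{\alpha>0}|\langle\lambda,\alpha^\vee\rangle|.
\end{equation*}
This function of~$\lambda$ is $\WW$-invariant. On~$P^+$ it equals $\langle\lambda,2\rho^\vee\rangle$, where $2\rho^\vee$ is the sum of the positive coroots. The group~$\AW$ is the semidirect product of the Coxeter group generated by~$S$ and the finite group~$\Omega$ of elements of length zero. Each $x$ can be written as $\omega s_1\cdots s_{\ell(x)}$ with $\omega\in\Omega$, $s_i\in S$.

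Fix a real number $v>1$. The \emph{affine Hecke algebra}~$\HH$ is the associative $\RR$-algebra with basis $H_x$, $x\in\AW$, in which
\begin{equation*}
H_xH_y=H_{xy}\ \text{ if }\ \ell(xy)=\ell(x)+\ell(y),\qquad H_s^2=1+(v-v^{-1})H_s\ \text{ for }\ s\in S.
\end{equation*}
It is the crossed product of~$\Omega$ with the Hecke algebra of a Coxeter group~\cite[Section~7.1]{Humphreys}. All~$H_x$ are invertible. For $s\in S$ we have
\begin{equation}\label{rule}
H_xH_s=\begin{cases}H_{xs}&\text{if }\ell(xs)>\ell(x),\\ H_{xs}+(v-v^{-1})H_x&\text{if }\ell(xs)<\ell(x),\end{cases}
\end{equation}
and symmetrically for~$H_sH_x$. Write $h\geq h'$ if all coefficients of $h-h'$ in the basis~$H_x$ are nonnegative. Applying~\eqref{rule} along a reduced expression of~$y$ gives
\begin{equation}\label{positive}
H_xH_y\geq H_{xy}\qquad\text{for all }x,y\in\AW.
\end{equation}
In particular, inequalities may be multiplied on either side by elements $h\geq0$.

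Put
\begin{equation*}
Z=\sum_{w\in\WW}v^{2\ell(w)},\qquad e=\frac1Z\sum_{w\in\WW}v^{\ell(w)}H_w,\qquad a_\lambda=eH_{t_\lambda}e\quad(\lambda\in P).
\end{equation*}
For a simple reflection $s\in\WW$ the identity $H_s(1+vH_s)=v(1+vH_s)$ gives $H_se=eH_s=ve$. Hence $e^2=e$, and
\begin{equation}\label{absorb}
eH_{wx}=v^{\ell(wx)-\ell(x)}eH_x,\qquad H_{xw}e=v^{\ell(xw)-\ell(x)}H_xe\qquad(w\in\WW,\ x\in\AW).
\end{equation}
It follows that $a_{w\lambda}=a_\lambda$ and that the elements~$a_\nu$, $\nu\in P^+$, span~$e\HH e$. They form a basis of it, because $a_\nu\geq Z^{-2}H_{t_\nu}$ and $a_\nu$ is supported on~$\WW t_\nu\WW$, and these double cosets are disjoint.

\subsection{The main inequality}

\begin{lemma}\label{key}
For all $\lambda,\mu\in P$ and all $v>1$ we have $a_\lambda a_\mu\geq|\WW|^{-1}a_{\lambda+\mu}$.
\end{lemma}
\begin{proof}
By~\eqref{rule}, $H_{t_\lambda}e$ is a nonnegative combination of the~$H_x$ with $x=t_\lambda w^{-1}=w^{-1}t_{w\lambda}$, $w\in\WW$. So~\eqref{absorb} gives
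\begin{equation*}
a_\lambda=\sum_{w\in\WW}b_w\,eH_{t_{w\lambda}},\qquad b_w\geq0.
\end{equation*}
Multiplying by~$e$ on the right, we get $a_\lambda=(\sum b_w)a_\lambda$. Hence $b_w\geq|\WW|^{-1}$ for some~$w$. For this~$w$, by~\eqref{positive},
\begin{equation*}
a_\lambda a_\mu=a_\lambda a_{w\mu}=a_\lambda H_{t_{w\mu}}e\ \geq\ b_w\,eH_{t_{w\lambda}}H_{t_{w\mu}}e\ \geq\ b_w\,eH_{t_{w(\lambda+\mu)}}e=b_w\,a_{\lambda+\mu}.\qedhere
\end{equation*}
\end{proof}

\subsection{Passage to characters}

Let $R=\RR[P]$ be the group algebra, with basis $z^\lambda$. Since $\ell(t_\lambda)$ is additive on~$P^+$, there is a unique algebra homomorphism $\theta\colon R\to\HH$ with $\theta(z^\lambda)=H_{t_\lambda}$ for $\lambda\in P^+$.

The map $f\mapsto\theta(f)e$ is injective. Indeed, after multiplying~$f$ by a monomial we may assume that it involves only dominant weights. For these the elements $\theta(z^\lambda)e=H_{t_\lambda}e$ are nonzero and are supported on the disjoint cosets~$t_\lambda\WW$.

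The next lemma is Bernstein's relation, see~\cite{Lusztig}.

\begin{lemma}\label{bernstein}
Let $s$ be the reflection in a simple root~$\alpha$, and put $\partial_sf=(f-sf)/(1-z^{-\alpha})\in R$ for $f\in R$. Then
\begin{equation*}
H_s\theta(f)-\theta(sf)H_s=(v-v^{-1})\,\theta(\partial_sf).
\end{equation*}
\end{lemma}
\begin{proof}
Each side is a linear map~$\delta\colon R\to\HH$ satisfying $\delta(fg)=\delta(f)\theta(g)+\theta(sf)\delta(g)$. Such a map is determined by its values at $f=z^\varpi$ for the fundamental weights~$\varpi$. If $\langle\varpi,\alpha^\vee\rangle=0$, then $st_\varpi=t_\varpi s$. So $H_s$ commutes with~$H_{t_\varpi}$ by~\eqref{rule}, and both sides vanish.

Let $\langle\varpi,\alpha^\vee\rangle=1$ and put $y=t_\varpi s$. The only wall between~$yA$ and~$t_\varpi A$ is $\langle\,\cdot\,,\alpha^\vee\rangle=1$, and $yA$ lies on the same side of it as~$A$. Hence $\ell(y)=\ell(t_\varpi)-1$ and $\theta(z^\varpi)=H_yH_s$. Further, $y^2$ is the translation by the dominant weight $\varpi+s\varpi=2\varpi-\alpha$, so $\ell(y^2)=2\ell(t_\varpi)-2=2\ell(y)$. Therefore $\theta(z^\varpi)\theta(z^{s\varpi})=H_y^2$, that is, $\theta(z^{s\varpi})=H_s^{-1}H_y$. The left side is thus $(H_s-H_s^{-1})H_yH_s=(v-v^{-1})\theta(z^\varpi)$. So is the right side, as $\partial_sz^\varpi=z^\varpi$.
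\end{proof}

The polynomials in the following lemma are Macdonald's spherical functions~\cite{Macdonald}, up to normalisation; see~\cite{NelsenRam} for their treatment in the Hecke algebra. The operators~$L_s$ and~$D_s$ in the proof are those of Demazure--Lusztig and of Demazure.

\begin{lemma}\label{limit}
For each $\lambda\in P$ there is a unique $p_\lambda\in R$ with $a_\lambda=\theta(p_\lambda)e$. It lies in a finite-dimensional subspace of~$R$ independent of~$v$, and $p_\lambda\to\chi_\lambda$ as $v\to\infty$.
\end{lemma}
\begin{proof}
We may assume that $\lambda$ is dominant. For a simple reflection~$s=s_\alpha\in\WW$, Lemma~\ref{bernstein} gives
\begin{equation*}
H_s\theta(f)e=v\,\theta(L_sf)e,\qquad\text{where }L_s=s+(1-v^{-2})\partial_s.
\end{equation*}
Let $L_w$ be the product of these operators along a chosen reduced expression of $w\in\WW$. Then $a_\lambda=e\theta(z^\lambda)e=\theta(p_\lambda)e$ with
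\begin{equation*}
p_\lambda=\frac1Z\sum_{w\in\WW}v^{2\ell(w)}L_wz^\lambda .
\end{equation*}
The monomials occurring here belong to a finite set independent of~$v$. Injectivity of $f\mapsto\theta(f)e$ shows that $p_\lambda$ is unique and, since $H_sa_\lambda=va_\lambda$, that $L_sp_\lambda=p_\lambda$.

Let $v\to\infty$. Then $L_s$ tends to $D_s=s+\partial_s$, and only the term of the longest element $s_1\cdots s_N$ survives. So $p_\lambda$ tends to $p=D_{s_1}\cdots D_{s_N}z^\lambda$, and $D_sp=p$ for all simple~$s$. The formula
\begin{equation*}
D_sf-f=\frac{f-sf}{z^\alpha-1}
\end{equation*}
shows that $p$ is $\WW$-invariant. It also shows that $z^\rho(D_sf-f)$ is always $s$-invariant, where $\rho$ is half the sum of the positive roots. Hence the alternating sum $J(f)=\sum_{w\in\WW}(-1)^{\ell(w)}w(z^\rho f)$ satisfies $J(D_sf)=J(f)$. We obtain $pJ(1)=J(p)=J(z^\lambda)$. By Weyl's character formula $\chi_\lambda=J(z^\lambda)/J(1)$, so $p=\chi_\lambda$.
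\end{proof}

\begin{stmt}[PRV-theorem]\label{component}
For all $\lambda,\mu\in P$ the module $V(\lambda+\mu)$ occurs in $V(\lambda)\otimes V(\mu)$.
\end{stmt}
\begin{proof}
Write $a_\lambda a_\mu=\sum c_\nu(v)a_\nu$ with $\nu\in P^+$. By~\eqref{rule}, the lengths occurring in $a_\lambda a_\mu$ are bounded independently of~$v$, so $\nu$ runs over a fixed finite set. Since
\begin{equation*}
a_\lambda a_\mu=\theta(p_\lambda)ea_\mu=\theta(p_\lambda)a_\mu=\theta(p_\lambda p_\mu)e,
\end{equation*}
we have $p_\lambda p_\mu=\sum c_\nu(v)p_\nu$. The characters~$\chi_\nu$ are linearly independent, so by Lemma~\ref{limit} each~$c_\nu(v)$ tends to the coefficient of~$\chi_\nu$ in~$\chi_\lambda\chi_\mu$. Let $\nu$ be the dominant weight in $\WW(\lambda+\mu)$. Comparing the coefficients of~$H_{t_\nu}$ in Lemma~\ref{key} gives $c_\nu(v)\geq|\WW|^{-1}$ for all~$v$. Hence its limit is positive.
\end{proof}

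\subsection{Proof of Theorems~\ref{main} and~\ref{balanced}}

Let $B$ be the set of lengths of balanced collections, and let $C$ be the set of $n\geq2$ such that $c^n=1$ for all central $c\in G$. The centres of the simple groups are listed in~\cite[Plates I--IX]{Bourbaki}; their exponents in the five rows of the table are $r,2,4,3,1$. So the table describes~$C$. Following the scheme of~\cite{Anisimov}, we show that $B\subseteq M(G)\subseteq C\subseteq B$.

Let $w_1,\dots,w_n$ be balanced. By Proposition~\ref{component} and induction, the module $V(\lambda)^{\otimes n}=V(w_1\lambda)\otimes\dots\otimes V(w_n\lambda)$ contains $V(w_1\lambda+\dots+w_n\lambda)=V(0)$. Every nonzero module has an irreducible submodule, so $B\subseteq M(G)$.

Let $n\in M(G)$. Then $n\geq2$, as $G$ has a nontrivial irreducible module. A central element~$c$ acts on an irreducible module~$V$ by a scalar~$\varepsilon$, and $(V^{\otimes n})^G\neq0$ forces $\varepsilon^n=1$. Thus $c^n$ acts trivially on all irreducible modules, and $c^n=1$. So $M(G)\subseteq C$.

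The set~$B$ is closed under addition, so it remains to show that it contains the generators of the semigroup~$C$. Suppose that $w\in\WW$ fixes no nonzero vector and $w^n=1$. Then $1,w,\dots,w^{n-1}$ is balanced, because the image of its sum is fixed by~$w$. We give such a~$w$ for each generator~$n$.

\textit{Case 1: $G=\SL_r$, $n=r$.} Take an $r$-cycle.

\textit{Case 2: $G=\Spin_{2r+1}$, $\Sp_{2r}$, $\Spin_{4r+4}$, $\G_2$, $\F_4$, $\E_7$ or~$\E_8$, $n=2$.} Take $-\Id$, which is the longest element of~$\WW$ in these types~\cite{Bourbaki}.

\textit{Case 3: $G=\Spin_{4r+2}$, $n=4$.} Take $(x_1,\dots,x_{2r+1})\mapsto(-x_2,x_1,-x_3,\dots,-x_{2r+1})$. This signed permutation has $2r$ sign changes, so it lies in~$\WW$.

\textit{Case 4: $G=\G_2$, $\F_4$, $\E_6$ or~$\E_8$, $n=3$.} Deleting a suitable vertex from the extended Dynkin diagram leaves $A_2$, $2A_2$, $3A_2$ or $E_6+A_2$ respectively, and the last system contains~$4A_2$. So $P\otimes\RR$ is an orthogonal sum of planes spanned by root subsystems of type~$A_2$. Take the element of~$\WW$ that rotates each plane through~$2\pi/3$.

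Hence $C\subseteq B$, and both theorems are proved. \qed

\section{Relation between the metastability index and $m(G)$}

\subsection{Auxiliary facts about cones of highest weight vectors}

As in~\cite{Anisimov}, we use the varieties of Vinberg and Popov~\cite{VinbergPopov}. For a fundamental weight~$\varpi$, let the cone~$X(\varpi)$ be the closure of the orbit of a highest weight vector $u\in V(\varpi)$. The component of degree~$d$ of~$\kk[X(\varpi)]$ is dual to the span of the orbit of~$u^{\otimes d}$, which is~$V(d\varpi)$. So $X(\varpi)^k$ has a nonconstant invariant function exactly when
\begin{equation}\label{invariants}
\bigl(V(d_1\varpi)\otimes\dots\otimes V(d_k\varpi)\bigr)^G\neq0
\end{equation}
for some $d_1\geq\dots\geq d_k\geq0$ with $d_1>0$. Invariants separate closed orbits. Hence, if they are all constant, the origin is the only closed orbit in~$X(\varpi)^j$ for $1\leq j\leq k$, and none of these actions is stable. Below, $\varpi^*$ is the highest weight of~$V(\varpi)^*$.

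\subsection{Proof of Theorem~\ref{stability}}

We need an effective action on a variety~$X$ such that the action on~$X^k$ is not stable for any $k<m(G)$. In Cases 2--4 the variety~$X$ spans a faithful module, so the action is effective.

\textit{Case 1: $G=\SL_r$.} Take $X=\kk^r$. For $k<r$ the linearly independent $k$-tuples form a dense orbit which is not closed.

\textit{Case 2: $m(G)=2$.} In the direct sum of all fundamental modules, let $X$ be the closure of the orbit of the sum of their highest weight vectors. This orbit is dense in~$X$. It is not closed, since the one-parameter subgroup~$2\rho^\vee$ contracts that sum to~$0$.

\textit{Case 3: $G=\E_6$.} Take $X=X(\varpi)$ with $\dim V(\varpi)=27$. For $k=2$, condition~\eqref{invariants} means $d_1\varpi^*=d_2\varpi$. As $\varpi$ and~$\varpi^*$ are distinct fundamental weights, $d_1=0$.

\textit{Case 4: $G=\Spin_{4r+2}$.} Take $X=X(\varpi)$ with $\varpi=(\frac12,\dots,\frac12,\frac12)$, so that $\varpi^*=(\frac12,\dots,\frac12,-\frac12)$. For $k=3$, condition~\eqref{invariants} means that $V(d_1\varpi^*)$ occurs in $V(d_2\varpi)\otimes V(d_3\varpi)$. Every highest weight in this product is the sum of~$d_2\varpi$ and a weight of~$V(d_3\varpi)$, and the coordinates of the latter lie in $[-d_3/2,d_3/2]$. The last coordinate gives $d_1+d_2\leq d_3$. Since $d_3\leq d_2$, we get $d_1=0$. \qed

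\end{document}
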